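\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 5.1}
\numberwithin{equation}{section}
\newcommand{\Q}{\widetilde Q_n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{On the sets of pseudoroots that determine a matrix polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic set of $n$ roots of a noncommutative polynomial attaches a pseudoroot to every edge of the Hasse graph of the Boolean lattice. We find everything that a given set of pseudoroots determines over all algebras, or equivalently over all matrix algebras: it is what can be computed from the set by diamond operations. In particular, a set of pseudoroots always determines the polynomial if and only if it is sufficient in the combinatorial sense of Gelfand, Gelfand, Retakh and Wilson. The proof rests on a dilation theorem for the algebras associated to subgraphs.
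\end{abstract}

\maketitle

\section{Introduction}

A polynomial with noncommuting coefficients can split into linear factors in many ways, and the factors in different splittings are tied together by rational identities. These identities are used to refactor matrix polynomials and to produce solutions of the Yang--Baxter equation (see \cite{GLR,O,V}). Our subject is how much can be recovered from a given collection of linear factors.

Fix a field $F$. An algebra is an associative $F$-algebra with unit, $t$ is a central variable, and $[n]=\{1,\dots,n\}$. As in \cite{GRSW}, a tuple $x=(x_1,\dots,x_n)$ of elements of an algebra is called \emph{generic} if the Vandermonde matrix
$$\Delta_A=(x_i^k)_{0\le k<|A|,\ i\in A}$$
is invertible for every nonempty $A\subseteq[n]$. There is then a unique monic polynomial $P_A$ of degree $|A|$ having the $x_i$, $i\in A$, as right roots, and
\begin{equation}\label{pseudo}
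P_{A\cup i}=(t-x_{A,i})P_A\qquad(i\notin A)
\end{equation}
for certain elements $x_{A,i}$, the \emph{pseudoroots} of $P=P_{[n]}$ (see \cite{GR}).

Let $\Gamma_n$ be the graph whose vertices are the subsets of $[n]$, with an edge $e=(A,i)$ from $A\cup i$ to $A$ whenever $i\notin A$. Put $x_e=x_{A,i}$. Each directed path from $[n]$ to $\emptyset$ gives a factorization of $P$. On a \emph{diamond}, formed by the four edges between $A\cup\{i,j\}$ and $A$, we have
$$(t-x_{A\cup i,j})(t-x_{A,i})=(t-x_{A\cup j,i})(t-x_{A,j}).$$
The element
\begin{equation}\label{delta}
\delta=x_{A,i}-x_{A,j}=x_{A\cup j,i}-x_{A\cup i,j}
\end{equation}
is invertible, and comparing coefficients gives
\begin{equation}\label{diamond}
x_{A\cup j,i}=\delta\,x_{A,i}\,\delta^{-1},\qquad x_{A\cup i,j}=\delta\,x_{A,j}\,\delta^{-1}.
\end{equation}
Thus the two lower pseudoroots of a diamond determine the two upper ones, and conversely. These are the \emph{diamond operations}. A set of edges is \emph{closed} if it contains all four edges of a diamond as soon as it contains the two lower or the two upper ones. We write $\bar S$ for the smallest closed set containing $S$.

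Gelfand, Gelfand, Retakh and Wilson \cite{GGRW} asked from which sets of pseudoroots the coefficients of $P$ can be obtained rationally. They called $S$ \emph{sufficient} if $\bar S$ contains a directed path from $[n]$ to $\emptyset$, and found a large class of sufficient sets. Retakh and Saks \cite{RS} posed the wider problem of deciding when one pseudoroot is rationally generated by others, and they described the closed sets. These results show that certain formulas exist. The published results in the opposite direction that we know of concern particular sets: the case $n=2$ quoted in \cite[Example 1.1]{RS}, and the sets of $n$ pseudoroots treated by Ramani \cite{Ra}.

We prove here, for every $n$ and every $S$, that diamond operations account for all formulas that are valid for all generic tuples. We use the algebra $\cA(\Gamma)$ which \cite{GRSW} associates to a directed graph $\Gamma$. It is generated by the edges, and the products $(t-e_1)\cdots(t-e_k)$ along two directed paths with the same ends are declared equal. For $\Gamma=\Gamma_n$ this is the algebra $Q_n$ of \cite{GRW}. If $S$ is closed, let $R(S)$ be the algebra of the subgraph with edge set $S$, with the elements \eqref{delta} of its diamonds inverted. When $S$ consists of all edges we write $\Q$ for $R(S)$. This is the universal algebra containing a generic tuple, so each $a\in\Q$ has a value $a(x)$ at each generic tuple $x$. We show that $R(S)$ is a subalgebra of $\Q$ (Theorem \ref{indep}). Our main result is the following.

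\begin{mainthm}
Let $S$ be any set of edges of $\Gamma_n$ and let $a\in\Q$. The following are equivalent.
\begin{enumerate}
\item $a\in R(\bar S)$.
\item $a$ can be obtained from the $x_e$, $e\in S$, by algebra operations and inversion of units of $\Q$.
\item For every generic tuple $x$ of matrices over $F$, the matrix $a(x)$ lies in the algebra generated by the $x_e$, $e\in S$.
\item If $x,x'$ are generic tuples of matrices over $F$ of the same size, and $x_e=x'_e$ for all $e\in S$, then $a(x)=a(x')$.
\end{enumerate}
\end{mainthm}

A pseudoroot $x_f$ satisfies these conditions exactly when $f\in\bar S$, and a single matrix polynomial shows this for all $S$ at once (Corollary \ref{one}). The set $S$ determines $P$ exactly when it is sufficient (Corollary \ref{suff}).

The main step is a dilation theorem (Theorem \ref{dilation}). Operators may be prescribed independently on the different components of a closed set, and they are then restrictions of the pseudoroots of one matrix polynomial to a common invariant subspace. For example, $2^n-\binom{n}{\lfloor n/2\rfloor}$ suitably chosen pseudoroots can be prescribed with no conditions at all, although they are functions of only $n$ roots.

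One form of the problem is not settled here. In \cite{RS} the coefficients lie in a division ring, and one may ask whether $x_f$ belongs to the skew subfield generated by the $x_e$, $e\in S$, in the free skew field on $x_1,\dots,x_n$. For $f\notin\bar S$ our results show that any formula for $x_f$ must be undefined at some generic tuple of matrices. They do not exclude such a formula. The two special results quoted above concern this stronger question and do not follow from ours.

We describe a generic tuple by $n$ submodules of a free $F[t]$-module, in the spirit of the spectral theory of \cite{GLR}. A module over $R(S)$ gives an incomplete structure of this kind, and we complete it in two ways. The finite completion is a linear analogue of M.~Hall's completion of partial permutations \cite{H,St}. Finite-dimensional approximation over general universal localizations of free algebras is studied in \cite{FA}; we give a direct proof of what we need. The infinite completion gives the structure of $\Q$ over $R(S)$. As with the basis theorem of \cite{GRSW}, independence is proved by constructing a module. In the language of \cite{I}, Theorem 5.1 computes the dominion of a set of pseudoroots.

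\section{The algebras $R(S)$}

Modules are right modules unless we say otherwise, and the elements of a tuple of operators act on the right. For a vector space $H$ put $H[t]=H\otimes F[t]$, and let $H[t]_{<k}$ consist of the polynomials of degree less than $k$. If $y$ is an operator on $H$ and $p=\sum h_kt^k$, put $p(y)=\sum h_ky^k$. This is the remainder of $p$ on right division by $t-y$.

If $x$ is a generic tuple of operators on $H$, then $p\mapsto(p(x_i))_{i\in A}$ is a bijection $H[t]_{<|A|}\to H^A$, since it is given by the matrix $\Delta_A$. Division by $P_A$ shows that
\begin{equation}\label{lcm}
H[t]P_A=\bigcap_{i\in A}H[t](t-x_i).
\end{equation}
Write $P_A=t^{|A|}-r_At^{|A|-1}+\cdots$, with $r_\emptyset=0$. By \eqref{pseudo},
\begin{equation}\label{r}
x_{A,i}=r_{A\cup i}-r_A.
\end{equation}

Let $E$ be the set of edges of $\Gamma_n$. A \emph{component} of $S\subseteq E$ is the vertex set of a connected component of the graph that has all subsets of $[n]$ as vertices and $S$ as edges. A component may consist of one vertex. The first lemma is the Boolean case of \cite[Theorem 3.3]{RS}.

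\begin{lemma}\label{comp}
Let $L$ be a component of a closed set $S$, and let $A,B\in L$. Then $A\cup B$ and $A\cap B$ belong to $L$. If $A\subseteq B$, then $S$ contains a directed path from $B$ to $A$.
\end{lemma}

\begin{proof}
Take a shortest walk from $A$ to $B$ along edges of $S$. Each step adds or removes an index. If two consecutive steps are of opposite kinds, their indices differ, and since $S$ is closed they can be interchanged. So we can move all additions before all removals, and afterwards all removals before all additions. In the second process every addition is interchanged with every removal. Hence no index is both added and removed, and the two walks pass through $A\cup B$ and $A\cap B$. If $A\subseteq B$ there are no removals.
\end{proof}

In particular, an edge belongs to a closed set $S$ if and only if its ends lie in the same component.

For closed $S$, the algebra $R(S)$ has the generators $e\in S$ and the relations
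$$(t-e_1)\cdots(t-e_k)=(t-e'_1)\cdots(t-e'_k)$$
for all pairs of directed paths in $S$ with the same ends. In addition, an inverse of $(A,i)-(A,j)$ is adjoined whenever $(A,i)$ and $(A,j)$ are distinct edges of $S$. Thus $R(S)$ is the free product, over the components $L$, of localizations of the algebras $\cA(\Gamma_L)$, where $\Gamma_L$ is the Hasse graph of the lattice $L$.

For $A\in L$ put $q_A=(t-e_1)\cdots(t-e_k)\in R(S)[t]$, where $e_1,\dots,e_k$ is a directed path in $S$ from $A$ to the least element of $L$. If $B\in L$ and $B\subseteq A$, then $q_B$ is a right divisor of $q_A$.

\begin{lemma}\label{lattice}
Let $V$ be an $R(S)$-module, and let $A,B$ lie in the same component. Then
$$V[t]q_A\cap V[t]q_B=V[t]q_{A\cup B},\qquad V[t]q_A+V[t]q_B=V[t]q_{A\cap B}.$$
\end{lemma}

\begin{proof}
Write $\Lambda_C=V[t]q_C$. The assertion is that the square of inclusions formed by $\Lambda_{A\cup B},\Lambda_A,\Lambda_B,\Lambda_{A\cap B}$ is both a pullback and a pushout. For a diamond $A=C\cup i$, $B=C\cup j$, this says that
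$$\Lambda_C/\Lambda_{C\cup\{i,j\}}\longrightarrow\Lambda_C/\Lambda_{C\cup i}\oplus\Lambda_C/\Lambda_{C\cup j}$$
is bijective. Both sides are identified with $V^2$, and the map is given by the matrix
\begin{equation}\label{two}
\begin{pmatrix}1&1\\(C,i)&(C,j)\end{pmatrix},
\end{equation}
which is invertible over $R(S)$.

In general, Lemma \ref{comp} gives chains $A\cap B=A_0\subset\dots\subset A_k=A$ and $A\cap B=B_0\subset\dots\subset B_l=B$ in the component, each step adding one index. The sets $A_u\cup B_v$ form a grid of diamonds of $S$. Every small square is a pullback and a pushout, and hence so is the outer rectangle.
\end{proof}

\begin{lemma}\label{univ}
(a) If $x$ is a generic tuple in an algebra $\mathcal C$, then $e\mapsto x_e$ defines a homomorphism $\Q=R(E)\to\mathcal C$.

(b) The tuple $x_i=(\emptyset,i)$ is generic in $\Q$, and its pseudoroots are the generators $(A,i)$.
\end{lemma}

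\begin{proof}
(a) The path relations follow from \eqref{pseudo}. Put $\Lambda_A=\mathcal C[t]P_A$. Evaluation at the $x_i$, $i\in A$, identifies $\mathcal C[t]/\Lambda_A$ with $\mathcal C^A$. Hence
$$\Lambda_A/\Lambda_{A\cup\{i,j\}}\longrightarrow\Lambda_A/\Lambda_{A\cup i}\oplus\Lambda_A/\Lambda_{A\cup j}$$
is an isomorphism of left $\mathcal C$-modules. Its matrix is \eqref{two} with second row $(x_{A,i},x_{A,j})$. So $x_{A,i}-x_{A,j}$ is invertible.

(b) Apply Lemma \ref{lattice} to $V=\Q$. By induction on $|A|$, the map
$$V[t]/V[t]q_A\to\bigoplus_{i\in A}V[t]/V[t](t-x_i)$$
is bijective. Its matrix is $\Delta_A$, so $x$ is generic. It follows that $q_A=P_A$, and therefore $x_{A,i}=(A,i)$.
\end{proof}

For every closed $S$ there is a homomorphism $\rho:R(S)\to\Q$ with $\rho(e)=x_e$. Through it, every $\Q$-module is an $R(S)$-module.

\section{Partial systems}

Let $H$ be a vector space and let $M_1,\dots,M_n$ be $F[t]$-submodules of $H[t]$. Put
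$$M_A=\bigcap_{i\in A}M_i,\qquad N_i=H[t]/M_i,\qquad N_A=\bigoplus_{i\in A}N_i,$$
with $M_\emptyset=H[t]$, and consider the natural maps
$$\gamma_A:H[t]_{<|A|}\longrightarrow N_A.$$
We call $\cH=(H;M_1,\dots,M_n)$ a \textbf{partial system} if every $\gamma_A$ is injective, that is, if $M_A$ contains no nonzero polynomial of degree less than $|A|$. We call it \textbf{complete} if every $\gamma_A$ is bijective. A \textbf{morphism} $\cH\to\cH'$ is a linear map $\phi:H\to H'$ which, applied to coefficients, carries each $M_i$ into $M'_i$.

\begin{lemma}\label{complete}
(a) A $\Q$-module $H$ is a complete system with $M_i=H[t](t-x_i)$. Every complete system arises in this way from a unique module structure.

(b) Let $\phi$ be a morphism from a partial system to a complete system. If $p\in M_A$ has the form $ht^{|A|}+(\text{lower terms})$, then $\phi(p)=\phi(h)P_A$.

(c) A morphism between complete systems is a homomorphism of $\Q$-modules.
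\end{lemma}

\begin{proof}
(a) For a module, $\gamma_A$ is given by $\Delta_A$ and so is bijective. Conversely, let $\cH$ be complete. Since $H\to N_i$ is bijective, there is a unique operator $x_i$ with $ht-hx_i\in M_i$ for all $h$. Then $p\equiv p(x_i)$ modulo $M_i$, so $M_i=H[t](t-x_i)$. The bijectivity of the $\gamma_A$ says that $x$ is generic. Now use Lemma \ref{univ}.

(b) The difference $\phi(p)-\phi(h)P_A$ lies in $M'_A$ and has degree less than $|A|$.

(c) By (b) and \eqref{lcm}, a morphism commutes with the coefficients of each $P_A$. By \eqref{r} it commutes with the pseudoroots, and hence with the inverses of the elements \eqref{delta}.
\end{proof}

\begin{proposition}\label{finite}
Every finite-dimensional partial system has an injective morphism to a finite-dimensional complete system.
\end{proposition}

\begin{proof}
Suppose first that $F$ is infinite, and let $h=\dim H$. Each $N_i$ is the direct sum of a finite-dimensional torsion module $T_i$ and a free $F[t]$-module of finite rank. Choose pairwise distinct scalars $\lambda_{i,s}$ ($i\in[n]$, $s\ge1$), none of which is an eigenvalue of $t$ on any $T_j$. We call the one-dimensional modules $F[t]/(t-\lambda_{i,s})$ \emph{points}.

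The image of $H[t]_{<n}$ in $N_i$ has bounded degree in each free coordinate. Evaluate each free coordinate at sufficiently many of the $\lambda_{i,s}$, using different scalars for different coordinates, and take the identity on $T_i$. This gives a homomorphism
$$\beta_i^0:N_i\longrightarrow X_i^0$$
which is injective on the image of $H[t]_{<n}$. Here $X^0_i$ is the direct sum of $T_i$ and finitely many points.

Let $d=h+\sum_i\dim X_i^0$. Choose a space $H'\supseteq H$ of dimension $d$. Enlarge $X_i^0$ to a module $X_i$ of dimension $d$ by adding further points $F[t]/(t-\lambda_{i,s})$. Consider the finite-dimensional vector space
$$\mathcal P=\prod_{i=1}^n\operatorname{Hom}_{F[t]}(H'[t]/M_i,\,X_i).$$
An element $\beta=(\beta_i)\in\mathcal P$ gives linear maps
$$\beta_A:H'[t]_{<|A|}\longrightarrow X_A=\bigoplus_{i\in A}X_i$$
between spaces of dimension $|A|d$. If all $\beta_A$ are bijective, then the kernels $M'_i\supseteq M_i$ of the maps $H'[t]\to X_i$ make $H'$ a complete system, as required. Each $\det\beta_A$ is a polynomial function on $\mathcal P$. Since $F$ is infinite, it is enough to show that no $\det\beta_A$ vanishes identically.

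Fix a nonempty $A$ and put $a=|A|$. We extend the $\beta_i^0$, $i\in A$, to $H'[t]$ one basis vector at a time. At each stage we have a subspace $H^*$ with $H\subseteq H^*\subseteq H'$, a submodule $X^*\subseteq X_A$ which is the sum of $X^0=\bigoplus_{i\in A}X^0_i$ and some of the added points, and a homomorphism $\beta:H^*[t]\to X^*$ which is injective on $H^*[t]_{<a}$. Let $c$ be the codimension of $\beta(H^*[t]_{<a})$ in $X^*$. We start with $H^*=H$, $X^*=X^0$ and $\beta=(\beta^0_i)_{i\in A}$. Injectivity holds because $\cH$ is a partial system, and $c$ equals $c_0=\dim X^0-ah$.

Let $w\in H'\setminus H^*$. If $c>0$, adjoin to $X^*$ any $a-1$ unused points. Let $\mu_1,\dots,\mu_{a-1}$ be their eigenvalues and put $g=\prod(t-\mu_k)$. Since $g$ acts invertibly on the old $X^*$, there is $\xi\in X^*$ with $g\xi\notin\beta(H^*[t]_{<a})$. Set
$$\beta(w)=(\xi,1,\dots,1).$$
Suppose $\beta(p+uw)=0$ with $p\in H^*[t]_{<a}$ and $u\in F[t]_{<a}$. Then $u$ vanishes at every $\mu_k$, so it is a scalar multiple of $g$. The choice of $\xi$ forces $u=0$, and then $p=0$. So injectivity is preserved, and $c$ decreases by one.

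If $c=0$, adjoin $a$ unused points and set $\beta(w)=(0,1,\dots,1)$. Then injectivity is preserved and $c$ remains $0$.

There are $d-h\ge c_0$ steps. Together they require
$$c_0(a-1)+(d-h-c_0)a=ad-\dim X^0$$
points, which is exactly the number available. At the end $H^*=H'$, $X^*=X_A$ and $c=0$. The $i$-th component of $\beta$ agrees with $\beta^0_i$ on $H[t]$, so it kills $M_i$. Taking $\beta_i=0$ for $i\notin A$, we obtain an element of $\mathcal P$ with $\det\beta_A\ne0$.

If $F$ is finite, apply the above to the partial system $H\otimes\bar F$. In a basis extending a basis of $H$, the resulting matrices $x_i$ have entries in a finite extension $F'$ of $F$. Then $(F')^d$, regarded as a vector space over $F$, is the required complete system.
\end{proof}

\begin{corollary}\label{approx}
Let $W$ be a $\Q$-module, $U\subseteq W$ a finite-dimensional subspace, and $a_1,\dots,a_k\in\Q$. There are a finite-dimensional $\Q$-module $W'$ and an injective linear map
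$$\phi:U+Ua_1+\dots+Ua_k\to W'$$
such that $\phi(ua_l)=\phi(u)a_l$ for all $u\in U$ and all $l$.
\end{corollary}

\begin{proof}
Every subspace $H\subseteq W$ is a partial system with $M_i=H[t]\cap W[t](t-x_i)$. Say that $H$ \emph{records} a pair $(w,a)\in W\times\Q$ if it contains $w$ and $wa$, and every morphism $\phi$ from $H$ to a complete system satisfies $\phi(wa)=\phi(w)a$. Any larger subspace then records $(w,a)$ too.

Let $\mathcal D$ be the set of those $a$ such that, for each $w$, the pair $(w,a)$ is recorded by some finite-dimensional subspace. A subspace recording $(w,a)$ and $(w,b)$ records $(w,a+b)$, and one recording $(w,a)$ and $(wa,b)$ records $(w,ab)$. So $\mathcal D$ is a subalgebra. If $a$ is a unit, a subspace recording $(wa^{-1},a)$ records $(w,a^{-1})$. So $\mathcal D$ is closed under inversion of units. By Lemma \ref{complete}(b), the span of the coefficients of $wP_A$ records $(w,r_A)$. Hence $\mathcal D=\Q$, by \eqref{r}.

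Now choose a finite-dimensional $H$ containing $U$ and recording all pairs $(u,a_l)$ with $u$ in a basis of $U$. Apply Proposition \ref{finite} to $H$.
\end{proof}

\section{Dilation Theorem}

Throughout this section and the next, $S$ is a closed set with components $L_0,L_1,\dots,L_m$, where $\emptyset\in L_0$. Let $B_j$ be the least element of $L_j$ and put $b_j=|B_j|$. Thus $b_0=0$, and $b_j\ge1$ for $j\ge1$.

Let $V$ be an $R(S)$-module. If $V$ were contained in a $\Q$-module, the coefficients of the polynomials $vP_{B_j}$ would be vectors of that module. We introduce them as new independent vectors. Put
$$H=V\oplus\bigoplus_{j=1}^m\ \bigoplus_{k=0}^{b_j-1}V^{(j,k)},$$
where $V^{(j,k)}=\{v^{(j,k)}:v\in V\}$ is a copy of $V$. Define $F[t]$-linear maps $\iota_j:V[t]\to H[t]$, $0\le j\le m$, by
$$\iota_j(v)=vt^{b_j}+\sum_{k=0}^{b_j-1}v^{(j,k)}t^k\qquad(v\in V).$$
Here $\iota_0$ is the inclusion. For $j\geq 1$, the component of $\iota_j(p)$ in $V^{(j,0)}[t]$ is a copy of $p$. Hence every $\iota_j$ is injective, and
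\begin{equation}\label{direct}
H[t]=\bigoplus_{j=0}^m\iota_j(V[t])\ \oplus\bigoplus_{j\ge1,\ k\ge1}V^{(j,k)}[t].
\end{equation}

For nonempty $A\subseteq[n]$, let $A(j)$ be the least element of $L_j$ containing $A$, if there is one. Put $\Lambda_{j,A}=V[t]q_{A(j)}$ in that case, and $\Lambda_{j,A}=0$ otherwise. When $A(j)$ exists, it is the union of the sets $\{i\}(j)$, $i\in A$. When it does not, one of these sets does not exist. So Lemma \ref{lattice} gives
$$\Lambda_{j,A}=\bigcap_{i\in A}\Lambda_{j,\{i\}}.$$
Define $\cH(V)=(H;M_1,\dots,M_n)$ by $M_i=\bigoplus_j\iota_j(\Lambda_{j,\{i\}})$. By \eqref{direct},
$$M_A=\bigoplus_{j=0}^m\iota_j(\Lambda_{j,A})\qquad(A\neq\emptyset).$$

The disjointness of the components enters in the next lemma.

\begin{lemma}\label{glue}
$\cH(V)$ is a partial system.
\end{lemma}

\begin{proof}
Let $p=\sum_j\iota_j(p_j)$ with $p_j\in\Lambda_{j,A}$, and suppose $\deg p<|A|$. The polynomial $q_{A(j)}$ is monic of degree $|A(j)|-b_j$. Therefore
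\begin{equation}\label{deg}
p_j\ne0\ \Longrightarrow\ \deg p_j+b_j\ge|A|,\ \text{ with equality only if }A\in L_j.
\end{equation}
For $j\ge1$, the component of $p$ in $V^{(j,b_j-1)}[t]$ is a copy of $t^{b_j-1}p_j$. So $\deg p_j+b_j\le|A|$.

Suppose that $p_j\ne0$ for some $j\ge1$. Then $A\in L_j$ by \eqref{deg}, so there is only one such $j$, and $t^{b_j}p_j$ has degree exactly $|A|$. The component of $p$ in $V[t]$ is $p_0+t^{b_j}p_j$, and its degree is less than $|A|$. Hence $\deg p_0=|A|$. By \eqref{deg} this gives $A\in L_0$, which is impossible.

So $p=p_0$, and \eqref{deg} shows that $p=0$.
\end{proof}

\begin{lemma}\label{maps}
Let $W$ be a $\Q$-module. A linear map $V\to W$ extends to a morphism $\phi:\cH(V)\to W$ if and only if it is $R(S)$-linear. In that case
\begin{equation}\label{formula}
\phi(\iota_j(vq_A))=\phi(v)P_A\qquad(v\in V,\ A\in L_j).
\end{equation}
\end{lemma}

\begin{proof}
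Let $\phi$ be a morphism. For $A\in L_j$, the polynomial $\iota_j(vq_A)$ lies in $M_A$ and has the form $vt^{|A|}+\cdots$. So \eqref{formula} follows from Lemma \ref{complete}(b). If $e=(A,i)\in S$, then $vq_{A\cup i}=t\,vq_A-(ve)q_A$. Applying $\phi\iota_j$ gives
$$\phi(v)P_{A\cup i}=t\,\phi(v)P_A-\phi(ve)P_A.$$
Comparison with \eqref{pseudo} shows that $\phi(ve)=\phi(v)x_e$. Hence $\phi|_V$ is $R(S)$-linear.

Conversely, let $\phi:V\to W$ be $R(S)$-linear. Send $v^{(j,k)}$ to the coefficient of $t^k$ in $\phi(v)P_{B_j}$. Then $\phi(\iota_j(p))=\phi(p)P_{B_j}$ for all $p\in V[t]$. For $A\in L_j$ we have $\rho(q_A)P_{B_j}=P_A$, so $\phi\iota_j$ maps $V[t]q_A$ into $W[t]P_A$. Taking $A=\{i\}(j)$ shows that $\phi$ is a morphism.
\end{proof}

\begin{theorem}\label{dilation}
Let $S$ be a closed set and $V$ a finite-dimensional $R(S)$-module. There are a finite-dimensional space $W\supseteq V$ and a generic tuple $x$ of operators on $W$ such that:

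(a) $vx_e=ve$ for all $v\in V$ and $e\in S$;

(b) $v(r_A-r_B)\notin V$ whenever $0\ne v\in V$ and $A,B$ lie in different components of $S$. In particular, $vx_f\notin V$ for every edge $f\notin S$.
\end{theorem}

\begin{proof}
By Lemma \ref{glue} and Proposition \ref{finite}, we may regard $H$ as a subspace of a finite-dimensional $\Q$-module $W$, the inclusion being a morphism. Part (a) is Lemma \ref{maps}. Comparing coefficients of $t^{|A|-1}$ in \eqref{formula}, we find that $vr_A\in V$ for $A\in L_0$, and that
$$vr_A\equiv-v^{(j,b_j-1)}\pmod V\qquad(A\in L_j,\ j\ge1).$$
For $v\ne0$ the vectors $v^{(j,b_j-1)}$ are linearly independent modulo $V$. This gives (b).
\end{proof}

\begin{corollary}\label{paths}
For a set $T$ of edges of $\Gamma_n$ the following are equivalent.

(i) Every family of operators $(y_e)_{e\in T}$ on a finite-dimensional space $V$ is the restriction to $V$ of the pseudoroots $(x_e)_{e\in T}$ of a generic tuple on a finite-dimensional space containing $V$.

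(ii) $T$ is a union of directed paths, no two of which share a vertex.
\end{corollary}

\begin{proof}
Condition (ii) says that no two edges of $T$ have a common head or a common tail. If it holds, then $T$ is closed and $R(T)$ is the free algebra on $T$, so Theorem \ref{dilation} applies. If it fails, then by \eqref{delta} two of the $x_e$ have an invertible difference. They cannot have the same restriction to a nonzero subspace.
\end{proof}

\section{Independence Theorem}

Write $R=R(S)$. An \textbf{$R$-system} is a partial system in which $H$ is a left $R$-module, each $M_i$ is stable under $R$, and the cokernel of each $\gamma_A$ is a projective left $R$-module.

\begin{lemma}\label{start}
$\cH(R)$, with $R$ acting by left multiplication, is an $R$-system.
\end{lemma}

\begin{proof}
The left module $H[t]_{<|A|}$ is free of finite rank. By \eqref{direct}, $N_i$ is a direct sum of modules $R[t]$ and $R[t]/R[t]q$ with $q$ monic, so it is free. Hence the cokernel $C$ of $\gamma_A$ is the direct sum of a finitely presented module and a free module.

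For any right $R$-module $V$, the map $V\otimes_R\gamma_A$ is the map $\gamma_A$ of $\cH(V)$. It is injective by Lemma \ref{glue}. Thus $\operatorname{Tor}^R_1(V,C)=0$ for all $V$, and $C$ is flat. A finitely presented flat module is projective, so $C$ is projective.
\end{proof}

\begin{lemma}\label{step}
Every $R$-system $\cH$ is contained in an $R$-system $\cH^+$ with the following properties.

(a) $H^+=H\oplus Z$ with $Z$ projective.

(b) The maps $N_i\to N_i^+$ are injective, and the image of $\gamma_B^+$ contains $N_B$ for every $B$.

(c) Every left $R$-linear morphism $\cH\to\Q$ extends to a left $R$-linear morphism $\cH^+\to\Q$.
\end{lemma}

\begin{proof}
For each nonempty $A$, choose a left $R$-submodule $C_A\subseteq N_A$ complementary to the image of $\gamma_A$. It is projective. For $i\in A$, lift the projection $C_A\to N_i$ to an $R$-linear map $\sigma_{A,i}:C_A\to H[t]$. Put
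$$Z=\bigoplus_AC_A\otimes_FF^{|A|},\qquad\omega_A=(1,t,\dots,t^{|A|-1})\in F[t]^{|A|}.$$
For $c\in C_A$, the element $c\otimes\omega_A$ of $Z[t]$ has degree less than $|A|$. Let $H^+=H\oplus Z$, and let $M_i^+$ be the $F[t]$-submodule generated by $M_i$ and the elements
$$c\otimes\omega_A-\sigma_{A,i}(c)\qquad(A\ni i,\ c\in C_A).$$

The map $\bigoplus_{A\ni i}C_A[t]\to Z[t]$ given by $c\mapsto c\otimes\omega_A$ is injective. Therefore $M_i^+\cap H[t]=M_i$, and we have exact sequences
$$0\to N_i\to N_i^+\to\bar N_i\to0,\qquad\bar N_i=\bigoplus_AC_A\otimes_FG_{A,i}.$$
Here $G_{A,i}=F[t]^{|A|}/F[t]\omega_A$ if $i\in A$, and $G_{A,i}=F[t]^{|A|}$ otherwise.

Fix a nonempty $B$ and put $b=|B|$. The map $\bar\gamma_B:Z[t]_{<b}\to\bigoplus_{i\in B}\bar N_i$ induced by $\gamma_B^+$ is the direct sum, over $A$, of the $F$-linear maps
$$F^{|A|}[t]_{<b}\longrightarrow\bigoplus_{i\in B}G_{A,i}$$
tensored with $C_A$. So its cokernel is projective. The displayed map is injective unless $B\subseteq A$. If $B\subseteq A$, its kernel consists of the multiples of $\omega_A$ of degree less than $b$. This kernel is $F\omega_B$ for $A=B$ and zero otherwise. Thus $\ker\bar\gamma_B=C_B\otimes\omega_B$.

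By construction, $\gamma_B^+(c\otimes\omega_B)=c$ for $c\in C_B$. So $\gamma_B^+$ maps $H[t]_{<b}\oplus(C_B\otimes\omega_B)$ bijectively onto $N_B$, and it induces an injection on the quotients by these two subspaces. It follows that $\gamma_B^+$ is injective and has the same cokernel as $\bar\gamma_B$. Hence $\cH^+$ is an $R$-system satisfying (a) and (b).

For (c), a morphism $\phi$ induces a map from $N_A$ to the corresponding module of the complete system $\Q$, which is identified with $\Q[t]_{<|A|}$. Define $\phi$ on $C_A\otimes F^{|A|}$ by requiring $\phi(c\otimes\omega_A)$ to be the image of $c$ in $\Q[t]_{<|A|}$. This map is left $R$-linear, and it sends the new generators of $M_i^+$ into $\Q[t](t-x_i)$.
\end{proof}

\begin{theorem}\label{indep}
For every closed set $S$, the homomorphism $\rho:R(S)\to\Q$ is injective, and its cokernel is a projective left $R(S)$-module.
\end{theorem}

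\begin{proof}
Put $\cH_0=\cH(R)$ and $\cH_{k+1}=\cH_k^+$. Let $H_\infty$ be the union of the spaces $H_k$, equipped with the unions of their submodules $M_i$. By Lemma \ref{step}(b) this is a complete system, and so a right $\Q$-module. Left multiplications by elements of $R$ are morphisms, so $H_\infty$ is an $(R,\Q)$-bimodule by Lemma \ref{complete}(c). It contains $R$ as the first summand of $H_0$. By Lemma \ref{step}(a), $H_\infty/R$ is a projective left $R$-module.

The formula in the proof of Lemma \ref{maps} extends $\rho$ to a left $R$-linear morphism $\cH_0\to\Q$. By Lemma \ref{step}(c) it extends further to $H_\infty$. We obtain a bimodule homomorphism $\phi:H_\infty\to\Q$ with $\phi|_R=\rho$.

Define $\psi:\Q\to H_\infty$ by $\psi(a)=1\cdot a$, where $1\in R\subseteq H_\infty$. Then $\phi\psi$ is the identity. Lemma \ref{maps}, applied to the inclusion $\cH_0\to H_\infty$, gives $\psi(\rho(s))=s$ for $s\in R$. So $\rho$ is injective. Also $\psi(\rho(s)a)=s\cdot a=s\,\psi(a)$, so $\psi$ is left $R$-linear. Thus $\psi$ and $\phi$ exhibit $\Q/\rho(R)$ as a direct summand of $H_\infty/R$.
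\end{proof}

From now on we regard $R(S)$ as a subalgebra of $\Q$. The theorem says in particular that the subalgebras belonging to the different components of $S$ generate their free product.

\begin{corollary}
The edges of any family of vertex-disjoint directed paths in $\Gamma_n$ freely generate a free subalgebra of $\Q$, and hence of $Q_n$.
\end{corollary}

For one path in $Q_n$ this is in \cite{GRW}. A decomposition of the Boolean lattice into symmetric chains is such a family with $2^n-\binom{n}{\lfloor n/2\rfloor}$ edges.

\section{Sufficiency Theorem}

\begin{theorem}\label{main}
Let $S$ be any set of edges of $\Gamma_n$ and let $a\in\Q$. The following are equivalent.
\begin{enumerate}
\item $a\in R(\bar S)$.
\item $a$ can be obtained from the $x_e$, $e\in S$, by algebra operations and inversion of units of $\Q$.
\item For every generic tuple $x$ of matrices over $F$, the matrix $a(x)$ lies in the algebra generated by the $x_e$, $e\in S$.
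\item If $x,x'$ are generic tuples of matrices over $F$ of the same size, and $x_e=x'_e$ for all $e\in S$, then $a(x)=a(x')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Formulas \eqref{delta} and \eqref{diamond} show that (1) implies (2). The inverse of an invertible matrix is a polynomial in that matrix, so (2) implies (3). To get (4), apply (3) to $x\oplus x'$: every element of the algebra generated by the $x_e\oplus x'_e$ has two equal diagonal blocks.

It remains to show that (4) implies (1). Put $R=R(\bar S)$ and suppose $a\notin R$. By Theorem \ref{indep}, $\Q/R$ is a summand of a free left $R$-module. So there is a left $R$-linear map $\epsilon:\Q\to R$ with $\epsilon(1)=0$ and $\epsilon(a)\ne0$.

Apply Corollary \ref{approx} to the module $\Q$, the subspace $F\cdot1$ and the element $\epsilon(a)$. Restricting the resulting module to $R$, we get a finite-dimensional $R$-module $V$ and a vector $v\in V$ with $v\epsilon(a)\ne0$. Put
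$$W=V\otimes_R\Q,\qquad U=V\otimes1,\qquad u=v\otimes1.$$
Then $U$ is a finite-dimensional $R$-submodule of $W$. The map $1\otimes\epsilon:W\to V$ kills $U$ and sends $ua$ to $v\epsilon(a)$. Hence $ua\notin U$.

Apply Corollary \ref{approx} again, this time to $U\subseteq W$ and the finite list consisting of $a$ and the generators of $R$. We obtain a finite-dimensional $\Q$-module $W'$, an $R$-submodule $U'\subseteq W'$, and $u'\in U'$ with $u'a\notin U'$.

By Theorem \ref{dilation}, the $R$-module $W'/U'$ embeds in a finite-dimensional $\Q$-module $W''$. Let $\theta:W'\to W''$ be the resulting $R$-linear map, whose kernel is $U'$. Let $x$ be the generic tuple acting on $W'\oplus W''$, and let $g$ be the invertible operator
$$(w',w'')\longmapsto(w',\,w''+\theta(w')).$$
It commutes with $x_e$ for all $e\in S$. It fixes $(u',0)$ but not $(u'a,0)$, so it does not commute with $a(x)$. The tuples $x$ and $x'=g^{-1}xg$ therefore violate (4).
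\end{proof}

Condition (2) implies (4) for generic tuples in an arbitrary algebra, since the set on which two homomorphisms agree is a subalgebra closed under inversion of units. So matrix algebras already detect everything.

\begin{corollary}\label{one}
There is a generic tuple $x$ of matrices over $F$ with the following property. For every $S\subseteq E$ and all $A,B\subseteq[n]$, the matrix $r_A-r_B$ lies in the algebra generated by the $x_e$, $e\in S$, if and only if $A$ and $B$ lie in the same component of $\bar S$.

In particular, for this tuple and also in $\Q$, the pseudoroots rationally generated by $\{x_e:e\in S\}$ are exactly the $x_f$ with $f\in\bar S$.
\end{corollary}

\begin{proof}
Any $n$ distinct elements of a finite extension of $F$ form a generic tuple. So there is a nonzero finite-dimensional $\Q$-module $V$. For each closed set $T$, apply Theorem \ref{dilation} to $V$ regarded as an $R(T)$-module. Let $x$ be the direct sum of the resulting tuples.

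If $A$ and $B$ lie in the same component of $\bar S$, then $r_A-r_B\in R(\bar S)$ by \eqref{r}, and Theorem \ref{main} applies. Otherwise consider the copy of $V$ in the summand belonging to $T=\bar S$. It is invariant under the $x_e$, $e\in S$, but not under $r_A-r_B$. The last assertion follows from \eqref{r}, Lemma \ref{comp} and Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{suff}
For a set $S$ of edges of $\Gamma_n$ the following are equivalent.

(i) $S$ is sufficient, that is, $\bar S$ contains a directed path from $[n]$ to $\emptyset$.

(ii) The coefficients of $P$ are rationally generated in $\Q$ by the $x_e$, $e\in S$.

(iii) In every algebra, generic tuples with the same pseudoroots on $S$ have the same polynomial $P$.

(iv) Generic tuples of matrices over $F$ with the same pseudoroots on $S$ have the same coefficient of $t^{n-1}$ in $P$.
\end{corollary}

\begin{proof}
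A path as in (i) gives a factorization of $P$ over $R(\bar S)$, so (i) implies (ii). The remark after Theorem \ref{main} shows that (ii) implies (iii), and (iv) is a special case of (iii). If (iv) holds, then $r_{[n]}=r_{[n]}-r_\emptyset$ satisfies condition (4) of Theorem \ref{main}, and hence condition (3). By Corollary \ref{one}, $[n]$ and $\emptyset$ lie in the same component of $\bar S$. Lemma \ref{comp} now gives the path.
\end{proof}

\end{document}
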